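\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathfrak{b}}

\begin{document}
\title[Dynamical scaling for C-F equations with balanced growth]{Dynamical scaling for coagulation-fragmentation equations with balanced growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coagulation, fragmentation, self-similarity, large time behaviour, gelation}
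\subjclass{45K05, 45M05}

\begin{abstract}
The large time behaviour of coagulation-fragmentation equations with balanced homogeneous coefficients is studied in cases which the Laplace transform does not solve. For the coagulation kernel $x^\gamma y+xy^\gamma$, the fragmentation rate $x^\gamma$, $\gamma\in(0,1)$, and a class of daughter distributions containing uniform binary breakup, every initial measure with finite mass generates a unique global weak solution. This solution loses a universal amount $\varrho_c$ of mass at each of finitely many times. Unless the initial mass is a multiple of $\varrho_c$, it then converges to a self-similar solution which depends only on the remaining mass, at an almost optimal rate if the initial number of particles is finite. For the other balanced kernels $x^\alpha y^\beta+x^\beta y^\alpha$, $\alpha\le\beta<1$, the self-similar solution is shown to be unique and attracting when the mass is small.
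\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

When particles merge in pairs and break up spontaneously, their size distribution $f=f(t,x)$, $(t,x)\in(0,\infty)^2$, obeys the coagulation-fragmentation equation
\begin{equation}\label{a1}
\begin{split}
\partial_t f(t,x) & = \frac12\int_0^x K(y,x-y)f(t,y)f(t,x-y)\,\dd y - f(t,x)\int_0^\infty K(x,y)f(t,y)\,\dd y\\
&\qquad - a(x)f(t,x)+\int_x^\infty a(y)b(x,y)f(t,y)\,\dd y\ ,\qquad f(0)=f^{in}\ .
\end{split}
\end{equation}
Here $K$ is the coagulation kernel, $a$ the overall fragmentation rate, and $b$ the daughter distribution function. Both reactions preserve the mass $M_1(f)$, where $M_m(f):=\int_0^\infty x^m f(\dd x)$, but mass may still escape to infinite sizes in finite time. This is \textit{gelation}. If $K$ is homogeneous of degree $\lambda\in(1,2]$ and $a(x)=x^\gamma$, gelation may occur when $\gamma<\lambda-1$ and is prevented when $\gamma>\lambda-1$ \cite{BLL,ELMP,EMP}. We deal with the borderline case $\gamma=\lambda-1$, that is,
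\begin{subequations}\label{a2}
\begin{gather}
K(x,y)=x^\alpha y^\beta+x^\beta y^\alpha\ ,\qquad a(x)=x^\gamma\ ,\qquad b(x,y)=\frac1y B\Big(\frac xy\Big)\ ,\label{a2a}\\
\gamma\in(0,1)\ ,\qquad \gamma\le\alpha\le\beta\le1\ ,\qquad \alpha+\beta=1+\gamma\ .\label{a2b}
\end{gather}
Prefactors $K_0$ and $a_0$ in $K$ and $a$ can be scaled out, and restoring them multiplies all the masses below by $a_0/K_0$. We set $\bb_m:=\int_0^1z^mB(z)\,\dd z$ and assume that
\begin{equation}\label{a2c}
B\ge0\ ,\qquad \bb_1=1\ ,\qquad N:=\bb_0<\infty\ ,\qquad z\mapsto z^{2-\gamma}B(z)\ \text{ is convex on }(0,1)\ .
\end{equation}
\end{subequations}
Uniform binary breakup $B\equiv2$ satisfies \eqref{a2c} for every $\gamma$. So do the power laws $(\nu+2)z^\nu$ with $\nu\ge\gamma-1$ and the binary laws $c_\nu (z(1-z))^\nu$ with $\nu\in[\gamma-1,0]$.

Let $D_Lf(x):=L^{-2}f(x/L)$ be the mass-preserving dilation. If $f$ solves \eqref{a1}, then so does $t\mapsto D_Lf(L^\gamma t)$. The solutions fixed by this transformation are the self-similar solutions
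\begin{equation}\label{a3}
D_{t^{-1/\gamma}}\Phi(x)=t^{2/\gamma}\,\Phi\big(t^{1/\gamma}x\big)\ ,\qquad t>0\ ,
\end{equation}
and we call $\Phi$ a \textit{profile} if it has positive finite mass and \eqref{a3} is a solution. The \textit{dynamical scaling hypothesis} asserts that the mass determines the profile and that \eqref{a3} attracts the mass-conserving solutions with that mass. It is supported by the simulations in \cite{Pisk}.

For $\alpha\ge1/2$, a wider class of functions $B$, and a mass below an explicit value $\varrho_\star$, Lauren\c{c}ot constructed global mass-conserving solutions \cite{La19a} and profiles \cite{La19b}. Uniqueness and attractivity of the profiles, as well as the range of masses for which they exist, were left open there. The sharper results in the literature concern the multiplicative kernel $\alpha=\beta=\gamma=1$, for which the Laplace transform gives a closed equation. For $B(z)=1/z$, there is an attracting profile for each mass \cite{LavR}. For $B\equiv2$, global mass-conserving solutions exist precisely when the mass is at most $N-1=1$ \cite{TV,Van}, as predicted in \cite{ViZi}, and stationary solutions and large time behaviour at the critical mass are studied in \cite{DLP,MTV}. As far as we know, neither uniqueness of a profile nor convergence to it has been established for any $\gamma<1$. For comparison, the scaling hypothesis is known for pure fragmentation \cite{EMRR}, and for pure coagulation with the solvable kernels \cite{MePe} or small perturbations of the constant kernel \cite{CaTh}.

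Our main result settles the question without any restriction on the mass when $\alpha=\gamma$, that is, for $K(x,y)=x^\gamma y+xy^\gamma$. Let $\MM$ be the set of non-negative Radon measures on $(0,\infty)$ with finite mass. For $p\in(1-\gamma,1)$ and $f,g\in\MM$ with the same mass, we put
\begin{equation*}
\mathsf{d}_p(f,g):=\int_0^\infty\Big|\int_0^\infty (x\wedge R)\,(f-g)(\dd x)\Big|\,R^{p-2}\,\dd R\ .
\end{equation*}
Weak solutions are introduced in Definition~\ref{Def}; their mass is required to be non-increasing.

\begin{theorem}\label{Thm1}
Assume \eqref{a2} with $\alpha=\gamma$. There is $\varrho_c\in(\bb_{1-\gamma}-1,N-1)$ with the following properties.
\begin{itemize}
\item[(a)] A profile with mass $\varrho>0$ exists if and only if $\varrho<\varrho_c$. It is then unique and denoted by $\Phi_\varrho$. It has a density and finite moments of all orders $m\ge0$. A stationary solution with mass $\varrho>0$ exists if and only if $\varrho=\varrho_c$.
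\end{itemize}
Let $f^{in}\in\MM$ have mass $\varrho>0$ and write $\varrho=n\varrho_c+\varrho_\infty$ with an integer $n\ge0$ and $\varrho_\infty\in(0,\varrho_c]$.
\begin{itemize}
\item[(b)] There is a unique weak solution $f$ to \eqref{a1} on $[0,\infty)$, and there are times $0=T_0<T_1<\dots<T_n<T_{n+1}=\infty$ such that $M_1(f(t))=\varrho-k\varrho_c$ for $t\in[T_k,T_{k+1})$.
\item[(c)] If $\varrho_\infty<\varrho_c$, then, as $t\to\infty$, the measure $x\,D_{t^{1/\gamma}}f(t)$ converges narrowly to $x\,\Phi_{\varrho_\infty}$ and $t^{(m-1)/\gamma}M_m(f(t))\to M_m(\Phi_{\varrho_\infty})$ for all $m>1$. If also $M_0(f^{in})<\infty$, then, for all $p\in(1-\gamma,1)$ and $\varepsilon>0$,
\begin{equation}\label{a4}
\mathsf{d}_p\big(D_{t^{1/\gamma}}f(t),\Phi_{\varrho_\infty}\big)=O\big(t^{\varepsilon-1}\big)\ .
\end{equation}
\item[(d)] If $\varrho_\infty=\varrho_c$, then the mass of $f(t)$ in $(0,Rt^{-1/\gamma})$ tends to zero for every $R>0$.
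\end{itemize}
\end{theorem}

Thus the scaling hypothesis holds for every mass for which a profile exists. It also survives gelation, the limit being selected by the remainder of $\varrho$ modulo $\varrho_c$. The exponent in \eqref{a4} cannot be lowered below $-1$, as the time translates of \eqref{a3} show. For the remaining kernels in \eqref{a2} we prove the scaling hypothesis for small mass.

\begin{theorem}\label{Thm2}
Assume \eqref{a2} and let $p\in(1-\gamma,1)$. There is $\varrho_p>0$, depending only on $\gamma$, $B$, and $p$, such that, for each $\varrho\in(0,\varrho_p]$, there is exactly one profile $\Phi_\varrho$ with mass $\varrho$. Any $f^{in}\in\MM$ with mass $\varrho$ generates a unique global weak solution $f$, which conserves mass and satisfies
\begin{equation*}
\mathsf{d}_p\big(D_{t^{1/\gamma}}f(t),\Phi_\varrho\big)\le\frac{M_p(f^{in})}{p(1-p)}\ t^{-(1-p)/\gamma}\ ,\qquad t>0\ .
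\end{equation*}
\end{theorem}

The proofs are written for the second primitive $V_f(R)=\int(x-R)_+f(\dd x)$. We first estimate the difference of two such primitives in a weighted $L^1$-norm (Section~\ref{sec2}). Distances of this kind, built on the first primitive, go back to \cite{FoLa}, see also \cite{Cepe}. The estimate is a contraction for small mass. When $\alpha=\gamma$ it also gives a comparison principle for masses up to $N-1$: coagulation alone does not preserve the order between second primitives (the increasing convex order), but fragmentation makes up for the defect. We next construct a stationary solution $Q$, whose mass turns out to be less than $N-1$ (Section~\ref{sec3}). Modulated dilations of $Q$ are barriers from which the evolution of the mass is deduced (Section~\ref{sec4}). Finally, since a dilation of ratio $L>1$ increases $V_f$, mass-conserving global solutions are monotone in scaling variables, and this leads to their convergence (Section~\ref{sec5}). We were guided by the planar Keller--Segel system, for which comparison of cumulative masses \cite{BKLN} and quantization of the collapsing mass \cite{Suzu} are classical. An analogy between that system and the multiplicative case is pointed out in \cite{Van}.

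\begin{remark}\label{rem1}
For $\alpha=\gamma$, counting particles as in \cite{ViZi} gives formally $\dd M_0/\dd t=(N-1-\varrho)M_\gamma$ and suggests the threshold $N-1$, which is too large. Take for instance $\gamma=1/2$ and $B\equiv2$. With $S:=(\sqrt x+\sqrt y)/\sqrt{x+y}\in(1,\sqrt2]$, the balance of $M_{1/2}$ for $Q$ reads $\iint S(1+S)^{-1}xy\,Q(\dd x)Q(\dd y)=\varrho_c/3$. Hence $0.569<\varrho_c<2/3$, whereas $\varrho_\star=1/(4\ln2)<0.361$ and $N-1=1$. We do not determine the finer behaviour in case~(d), nor the large time behaviour for large mass when $\alpha>\gamma$. The convexity in \eqref{a2c} is essential to our method.
\end{remark}

\section{Weak Solutions: Stability and Comparison}\label{sec2}

We assume \eqref{a2} throughout, fix $p\in(1-\gamma,1)$, and set $\omega(R):=R^{p-2}$ and $\delta:=p+\gamma-1>0$. We shall often use that
\begin{equation}\label{b0}
K(x,y)\le x^\gamma y+xy^\gamma\ ,\qquad\text{and thus}\qquad K(x,y)\le2x^\gamma y\ \text{ for }\ x\le y\ .
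\end{equation}

\subsection{Weak Solutions}

For a function $\vartheta$, let $\chi_\vartheta(x,y):=\vartheta(x+y)-\vartheta(x)-\vartheta(y)$ and $N_\vartheta(x):=\vartheta(x)-\int_0^1\vartheta(zx)B(z)\,\dd z$.

\begin{definition}\label{Def}
A weak solution to \eqref{a1} on $[0,T)$ is a measurable family $(f(t))_{0\le t<T}$ in $\MM$ with $f(0)=f^{in}$ and non-increasing mass such that, for all $t\in(0,T)$ and all bounded Lipschitz continuous functions $\vartheta$ with $\vartheta(0)=0$,
\begin{equation}\label{b1}
\begin{split}
\int\vartheta(x)\,(f(t)-f^{in})(\dd x)&=\frac12\int_0^t\iint K(x,y)\chi_\vartheta(x,y)\,f(s,\dd x)f(s,\dd y)\,\dd s\\
&\qquad-\int_0^t\int x^\gamma N_\vartheta(x)\,f(s,\dd x)\,\dd s\ .
\end{split}
\end{equation}
It is mass-conserving if $M_1(f(t))$ is constant.
\end{definition}

This class contains the mass-conserving weak solutions of \cite{La19a}. The integrals converge because $K|\chi_\vartheta|\le Cxy$ and $x^\gamma|N_\vartheta|\le Cx$, with $C$ controlled by the $W^{1,\infty}$-norm of $\vartheta$. By superposition and dominated convergence, it suffices to check \eqref{b1} for $\vartheta(x)=x\wedge R$, $R>0$. For $f\in\MM$ we therefore introduce
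\begin{align*}
U_f(R)&:=\int(x\wedge R)f(\dd x)\ , & V_f(R)&:=\int(x-R)_+f(\dd x)=M_1(f)-U_f(R)\ ,\\
G_f(R)&:=\int x^\gamma(x\wedge R)f(\dd x)\ , & I_f(R)&:=\int_{(R,\infty)}x\,f(\dd x)\ .
\end{align*}
The function $V_f$ is convex and non-increasing, determines $f$, and satisfies $|V_f'(R)|\le M_1(f)/R$ and $I_f(R')\le V_f(R)/(1-R/R')$ for $R'>R$. For $q\in(0,1)$ and $m>1$,
\begin{equation}\label{b2}
\frac{M_q(f)}{q(1-q)}=\int_0^\infty U_fR^{q-2}\dd R\ ,\quad \frac{M_{q+\gamma}(f)}{q(1-q)}=\int_0^\infty G_fR^{q-2}\dd R\ ,\quad \frac{M_m(f)}{m(m-1)}=\int_0^\infty V_fR^{m-2}\dd R\ .
\end{equation}
Next, let
\begin{equation*}
\Delta_R(x,y):=(x\wedge R+y\wedge R-R)_+\ ,\qquad \Gamma(u):=\int_0^1(zu\wedge1)B(z)\,\dd z-u\wedge1\ .
\end{equation*}
Then $\Delta_R(x,y)\le x\wedge R$, with equality if $y\ge R$, and $\Delta_R(x,y)=0$ if $x+y\le R$. The function $\Gamma$ vanishes on $[0,1]$, is non-decreasing, and takes values in $(0,N-1]$ on $(1,\infty)$. We define $\sA_f:=\sC_f-\sF_f$, where
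\begin{align*}
\sC_f(R)&:=\iint x^\alpha y^\beta\Delta_R(x,y)f(\dd x)f(\dd y)\ ,\\
\sF_f(R)&:=\int x^\gamma R\,\Gamma\Big(\frac xR\Big)f(\dd x)=\int_0^1G_f\Big(\frac Rz\Big)zB(z)\,\dd z-G_f(R)\ .
\end{align*}
With this notation, \eqref{b1} is equivalent to $\partial_tU_f=-\sA_f$ for each $R>0$. A mass-conserving weak solution thus satisfies $\partial_tV_f=\sA_f$, and any weak solution satisfies
\begin{equation}\label{b3}
V_{f(t)}(R)-V_{f(s)}(R)\le\int_s^t\sA_{f(s')}(R)\,\dd s'\ ,\qquad s\le t\ ,\quad R>0\ .
\end{equation}
A measurable family in $\MM$ with bounded mass satisfying \eqref{b3} is called a \textit{subsolution}. If $M_1(f)\le\varrho$, then \eqref{b0} gives
\begin{equation}\label{b4}
\sC_f(R)\le\min\{\varrho,2I_f(R/2)\}\,G_f(R)\ ,\qquad 0\le\sF_f\le(N-1)G_f\ ,\qquad G_f(R)\le\varrho R^\gamma\ .
\end{equation}
Also, $V_{D_Lf}(R)=V_f(R/L)$, while $\sC_{D_Lf}(R)=L^\gamma\sC_f(R/L)$ and likewise for $\sF$.

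The convexity assumption is used only through the next lemma.

\begin{lemma}\label{Lem1}
There is a probability measure $\pi$ on $(1,\infty)$ with $\pi\ge(N-1)\gamma(1-\gamma)u^{\gamma-2}\dd u$ such that
\begin{equation*}
\sF_f(R)=R^\gamma\Big[V_f(R)-\int V_f(Ru)\,\pi(\dd u)\Big]\ ,\qquad f\in\MM\ ,\quad R>0\ .
\end{equation*}
\end{lemma}

\begin{proof}
Set $w(u):=u^\gamma\Gamma(u)$ and $H(z):=z^{2-\gamma}B(z)$. For $u>1$,
\begin{equation*}
(N-1)u^\gamma-w(u)=u^\gamma\int_0^1(1-zu)_+B(z)\,\dd z=\int_0^1(1-v)v^{\gamma-2}\,uH\Big(\frac vu\Big)\,\dd v\ ,
\end{equation*}
and the right-hand side is convex in $u$ since $H$ is convex. The measure $\pi:=-w''$ on $(1,\infty)$ thus has the stated lower bound. It has total mass one, because $w'(1+)=\bb_1=1$ and $w$ is non-negative and sublinear. Consequently $w(u)=(u-1)_+-\int(u-v)_+\pi(\dd v)$ for all $u>0$, which we insert in $\sF_f(R)=R^{1+\gamma}\int w(x/R)f(\dd x)$.
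\end{proof}

\subsection{Moment Estimates}

\begin{lemma}\label{Lem2}
There is $\varepsilon_1>0$ such that, if $f$ is a subsolution on $[0,T]$ with $I_{f(t)}(R_0)\le\varepsilon_1$ for some $R_0>0$ and all $t\in[0,T]$, then $M_{p+\gamma}(f)\in L^1(0,T)$.
\end{lemma}

\begin{proof}
Let $\varrho$ bound the mass and put $\bar G:=\int_0^TG_{f(t)}\dd t$, which is concave and non-decreasing. Since $\sF_f(R)\ge\Gamma(2)R\,G_f'(2R)$, it follows from \eqref{b3} and \eqref{b4} that, for a.e. $R\ge2R_0$,
\begin{equation*}
\Gamma(2)R\,\bar G'(2R)\le\varrho+\int_0^T\sC_{f(t)}(R)\,\dd t\le\varrho+2\varepsilon_1\bar G(2R)\ .
\end{equation*}
Hence $\bar G(R)=O(R^{4\varepsilon_1/\Gamma(2)})$ as $R\to\infty$. As $\bar G(R)\le\varrho TR^\gamma$, the function $\bar G\omega$ is integrable if $4\varepsilon_1<(1-p)\Gamma(2)$, and \eqref{b2} completes the proof.
\end{proof}

For a mass-conserving weak solution on a compact time interval, $V_{f(t)}(R)$ is continuous in $t$ and decreases to zero as $R\to\infty$. The convergence is uniform in $t$ by Dini's theorem, so that Lemma~\ref{Lem2} applies.

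\subsection{Difference of Two Solutions}

We set
\begin{equation*}
c_p:=\frac3{p(1-p)}\ ,\qquad\theta_p:=1-\int u^{-\delta}\pi(\dd u)>0\ ,\qquad E_f(R):=\int\Big(1\wedge\frac yR\Big)^\delta y\,f(\dd y)\ ,
\end{equation*}
and note that $E_f\le M_1(f)$ and $E_f(R)\le M_1(f)(R'/R)^\delta+I_f(R')$ for all $R,R'>0$. The following inequality is the core of the paper.

\begin{lemma}\label{Lem3}
Let $f_1,f_2\in\MM$ have finite moments of order $p+\gamma$ and put $W:=V_{f_1}-V_{f_2}$. Then
\begin{equation}\label{b5}
\int_0^\infty\Sigma\,(\sA_{f_1}-\sA_{f_2})\,\omega\,\dd R\le\int_0^\infty\big[c_p(E_{f_1}+E_{f_2})-\theta_p\big]R^\gamma Z\omega\,\dd R
\end{equation}
holds with $(\Sigma,Z)=(\mathrm{sign}\,W,|W|)$. It also holds with $(\Sigma,Z)=(\one_{\{W>0\}},W_+)$ provided $\alpha=\gamma$ and, for some $i\in\{1,2\}$,
\begin{equation}\label{b6}
\int y\,(y\wedge R)\,f_i(\dd y)\le(N-1)R\qquad\text{whenever }\ W(R)>0\ .
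\end{equation}
\end{lemma}

\begin{proof}
Let $k\in\{\alpha,\beta\}$, $y>0$, and $c:=(R-y)_+$. The function $x\mapsto x^k\Delta_R(x,y)=x^k(x\wedge R-c)_+$ vanishes at $0$ together with its derivative, and its second derivative is a finite measure. Writing it as a superposition of the functions $(x-r)_+$, we obtain
\begin{equation*}
\int x^k\Delta_R(x,y)\,(f_1-f_2)(\dd x)=\mathcal P_{k,y}W(R)-\mathcal R_{k,y}W(R)\ ,
\end{equation*}
where
\begin{align*}
\mathcal P_{k,y}W(R)&:=c^kW(c)-R^kW(R)+\int_c^R\big[k(1+k)r^{k-1}+k(1-k)c\,r^{k-2}\big]W(r)\,\dd r\ ,\\
\mathcal R_{k,y}W(R)&:=k(1-k)(y\wedge R)\int_R^\infty r^{k-2}W(r)\,\dd r\ .
\end{align*}
The bracket lies between $0$ and $2r^{k-1}$. If $\{i,i'\}=\{1,2\}$, then $f_1\otimes f_1-f_2\otimes f_2=(f_1-f_2)\otimes f_i+f_{i'}\otimes(f_1-f_2)$. Together with Lemma~\ref{Lem1}, this gives $\sA_{f_1}-\sA_{f_2}=\mathcal PW-\mathcal RW$ with
\begin{align*}
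\mathcal PW(R)&:=\int y^\beta\mathcal P_{\alpha,y}W(R)f_i(\dd y)+\int y^\alpha\mathcal P_{\beta,y}W(R)f_{i'}(\dd y)+R^\gamma\Big[\int W(Ru)\pi(\dd u)-W(R)\Big]\ ,\\
\mathcal RW(R)&:=\int y^\beta\mathcal R_{\alpha,y}W(R)f_i(\dd y)+\int y^\alpha\mathcal R_{\beta,y}W(R)f_{i'}(\dd y)\ .
\end{align*}
In $\mathcal PW(R)$, every value of $W$ other than $W(R)$ has a non-negative coefficient. Hence, in the first case,
\begin{equation}\label{b7}
\Sigma\,(\sA_{f_1}-\sA_{f_2})\le\mathcal PZ+\mathcal RZ\ .
\end{equation}
In the second case $\beta=1$ and $\mathcal R_{\beta,y}=0$. Subtracting $\mathcal RW(R)$ then amounts to replacing $\pi$ by
\begin{equation*}
\pi-\gamma(1-\gamma)\Big(\frac1R\int y\,(y\wedge R)f_i(\dd y)\Big)u^{\gamma-2}\,\dd u\ .
\end{equation*}
Where $W(R)>0$, this measure lies between $0$ and $\pi$ by \eqref{b6} and Lemma~\ref{Lem1}. Elsewhere $\mathcal PZ(R)\ge0$. So \eqref{b7} is true in this case as well.

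We now integrate \eqref{b7} against $\omega$. As $Z$ and $rZ'(r)$ are bounded, $|\mathcal P_{k,y}Z(R)|\le CR^k(1\wedge y/R)$. Since $1<k+p<2$, the finiteness of the moments of order $p+\gamma$ and \eqref{b2} make all the integrals below absolutely convergent. The monotonicity of $\omega$ shows that $\int_0^\Lambda[c^kZ(c)-R^kZ(R)]\omega(R)\dd R\le0$ for every $\Lambda>0$. Therefore
\begin{equation*}
\int_0^\infty\omega\,\mathcal P_{k,y}Z\,\dd R\le2\int_0^\infty r^{k-1}Z(r)\int_r^{r+y}\omega(R)\,\dd R\,\dd r\le\frac2{1-p}\int_0^\infty\Big(1\wedge\frac yr\Big)r^kZ\omega\,\dd r\ .
\end{equation*}
Since $\int_0^r(y\wedge R)\omega(R)\dd R\le(y\wedge r)^p/(p(1-p))$, we also have
\begin{equation*}
\int_0^\infty\omega\,\mathcal R_{k,y}Z\,\dd R\le\frac1{4p(1-p)}\int_0^\infty\Big(1\wedge\frac yr\Big)^pr^kZ\omega\,\dd r\ .
\end{equation*}
With $k':=1+\gamma-k\in[\gamma,1]$, there holds $y^{k'}r^k(1\wedge y/r)^p\le r^\gamma y\,(1\wedge y/r)^\delta$. The coagulation terms thus contribute at most $c_p\int(E_{f_1}+E_{f_2})r^\gamma Z\omega\,\dd r$. The last term in $\mathcal PZ$ contributes exactly $-\theta_p\int r^\gamma Z\omega\,\dd r$.
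\end{proof}

\begin{proposition}\label{Prop1}
Let $f_1,f_2:[0,T]\to\MM$ be measurable, with mass at most $\varrho$ and $M_{p+\gamma}(f_i)\in L^1(0,T)$, and set $W:=V_{f_1}-V_{f_2}$. Let $R_1\ge0$ be a continuous function such that $c_p(E_{f_1(t)}+E_{f_2(t)})\le\theta_p$ on $(R_1(t),\infty)$. Then
\begin{equation}\label{b8}
\int_0^\infty Z(t)\,\omega\,\dd R\le\exp\Big(2\varrho c_p\int_0^tR_1(s)^\gamma\dd s\Big)\int_0^\infty Z(0)\,\omega\,\dd R\ ,\qquad t\in[0,T]\ ,
\end{equation}
in each of the following situations:
\begin{itemize}
\item[(a)] $Z=|W|$, and $f_1$, $f_2$ are mass-conserving weak solutions;
\item[(b)] $Z=W_+$, $\alpha=\gamma$, \eqref{b6} holds at all times and, for all $(t,R)$,
\begin{equation}\label{b9}
W_+(t,R)\le W_+(0,R)+\int_0^t\one_{\{W(s,R)>0\}}\big(\sA_{f_1(s)}-\sA_{f_2(s)}\big)(R)\,\dd s\ .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $Z(0)\omega$ is integrable. By \eqref{b2} and \eqref{b4}, $\omega\sA_{f_i}$ is integrable on $(0,T)\times(0,\infty)$. We integrate \eqref{b9}, or the corresponding identity for $|W|$, against $\omega$. This shows first that $\int Z(t)\omega\,\dd R$ is bounded on $[0,T]$. Then \eqref{b8} follows from \eqref{b5} and Gronwall's lemma.
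\end{proof}

By the chain rule for functions of bounded variation, \eqref{b9} holds when $f_1$ is a subsolution and $f_2$ a mass-conserving weak solution. Recalling the observation after Lemma~\ref{Lem2}, we obtain the following.

\begin{corollary}\label{Cor1}
Two mass-conserving weak solutions with the same initial condition coincide. Assume further that $\alpha=\gamma$, that $f$ is a mass-conserving weak solution on $[0,T]$, and that $h$ is either such a solution or a subsolution supported in a fixed bounded set. If $M_1(h(t))\le N-1$ on $[0,T]$ and $V_{h(0)}\le V_{f(0)}$, then $V_{h(t)}\le V_{f(t)}$ for all $t\in[0,T]$.
\end{corollary}

\subsection{Compactness}

We identify $f\in\MM$ with its mass distribution $\mu=xf$ and call any finite non-negative measure $\mu$ on $(0,\infty]$ an \textit{extended state}. We set $V_\mu(R):=\int(1-R/x)_+\mu(\dd x)$ and
\begin{equation*}
\sA_\mu(R):=\iint x^{\alpha-1}y^{\beta-1}\Delta_R(x,y)\,\mu(\dd x)\mu(\dd y)-\int x^{\gamma-1}R\,\Gamma(x/R)\,\mu(\dd x)\ .
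\end{equation*}
These three integrands extend continuously to $[0,\infty]$ or $[0,\infty]^2$, and they vanish when one of the variables is zero. The function $V_\mu$ determines $\mu$; in particular $V_\mu(0+)$ is the total mass and $V_\mu(\infty)=\mu(\{\infty\})$. If the total mass is at most $\varrho$, then $|\sA_\mu(R)|\le\varrho(\varrho+N)R^\gamma$. An \textit{extended solution} is a family of extended states with bounded mass such that $\partial_tV_\mu=\sA_\mu$ for each $R>0$. Letting $R\to0$ shows that its total mass is constant, so that it is narrowly continuous in time. If it never charges $\infty$, it is a mass-conserving weak solution.

\begin{lemma}\label{Lem4}
Let $\mu_j(t)$, $t\in[0,T]$, be extended states with uniformly bounded mass. Assume that $V_{\mu_j}$ is Lipschitz continuous in $t$ with constant $CR^\gamma$ and that, for each $R>0$, $\partial_tV_{\mu_j}-\sA_{\mu_j}\to0$ for a.e. $t$. Then a subsequence of $(V_{\mu_j})$ converges pointwise to $V_\mu$ for some extended solution $\mu$.
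\end{lemma}

\begin{proof}
The Arzel\`a-Ascoli theorem provides a locally uniform limit $V$. For fixed $t$, all weak cluster points of $(\mu_j(t))$ on $[0,\infty]$ have the same restriction $\mu(t)$ to $(0,\infty]$, determined by $V_{\mu(t)}=V(t)$. Hence $\sA_{\mu_j(t)}(R)\to\sA_{\mu(t)}(R)$, and dominated convergence concludes.
\end{proof}

\section{Stationary Solutions}\label{sec3}

From now on and until Section~\ref{sec52}, we assume that $\alpha=\gamma$ and $\beta=1$. Then \eqref{b4} is complemented by
\begin{equation}\label{c0}
\sC_f(R)\ge G_f(R)\int_{[R,\infty)}y\,f(\dd y)\ .
\end{equation}
The mass of a stationary solution is not known beforehand. We therefore combine the usual fixed point strategy \cite{EMRR} with a feedback on the strength of the coagulation.

\begin{proposition}\label{Prop2}
There is $Q\in\MM\setminus\{0\}$ such that $\sC_Q=\sF_Q$ and $M_m(Q)<\infty$ for all $m\ge1$.
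\end{proposition}

\begin{proof}
Let $j\ge2$ and $\zeta_j(x):=1\wedge(j-x)_+$. For a finite non-negative measure $g$ on $[0,j]$, we set $\Lambda(g):=2N/(1+M_{1+\gamma}(g))$ and define a signed measure $\mathcal G_j(g)$ on $[0,j]$ by
\begin{equation*}
\langle\mathcal G_j(g),\vartheta\rangle:=\Lambda(g)\iint x^\gamma y\,\zeta_j(x+y)\chi_\vartheta\,g(\dd x)g(\dd y)-\int x^\gamma N_\vartheta\,g(\dd x)+\frac1j\Big(\vartheta(1)-\int\vartheta\,\dd g\Big)\ .
\end{equation*}
Pick $A\ge1$ with $j(N-1)A^{1-\gamma}+1\le A$. The set $\mathcal K:=\{g\ge0: M_1(g)=1,\ M_0(g)\le A\}$ is non-empty, convex, and weakly compact, and $\mathcal G_j$ is weakly continuous on it. For $g\in\mathcal K$, the negative part of $\mathcal G_j(g)$ is at most $C(j)g$, the first moment of $\mathcal G_j(g)$ vanishes, and
\begin{equation*}
\langle\mathcal G_j(g),1\rangle\le(N-1)A^{1-\gamma}+\frac{1-M_0(g)}j\le\frac{A-M_0(g)}j\ .
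\end{equation*}
So $g\mapsto g+\tau\mathcal G_j(g)$ maps $\mathcal K$ into itself for small $\tau>0$. The Schauder-Tychonoff theorem yields $g_j\in\mathcal K$ with $\mathcal G_j(g_j)=0$. In the remainder of the proof, $\Lambda$ and the moments refer to $g_j$.

Take $\vartheta(x)=x^m$ with an integer $m\ge2$. Since $\chi_\vartheta\le2^mxy^{m-1}$ for $x\le y$,
\begin{equation*}
(1-\bb_m)M_{m+\gamma}\le2^{m+1}\Lambda M_{1+\gamma}M_m+1\le2^{m+2}NM_{m+\gamma}^{(m-1)/(m-1+\gamma)}+1\ .
\end{equation*}
All moments of order $m\ge1$ are thus bounded uniformly in $j$.

We claim that $M_{1+\gamma}>1$ for large $j$. If $M_{1+\gamma}\le1$, then $\Lambda\ge N$, and Jensen's inequality for the probability measure $xg_j$ gives $M_0\ge1$ and $M_\gamma\ge1$. As $1-\zeta_j(x)\le x/(j-1)$, the choice $\vartheta=1$ then leads to
\begin{equation*}
(N-1)M_\gamma\ge\Lambda\iint x^\gamma y\,\zeta_j(x+y)\,g_j(\dd x)g_j(\dd y)\ge NM_\gamma\Big(1-\frac{1+M_2}{j-1}\Big)\ ,
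\end{equation*}
which is false for large $j$.

Finally, $\vartheta(x)=x\wedge R$ gives $\sA_{\Lambda g_j}(R)=O(1/j)$. A subsequence of $(\Lambda xg_j)$ converges weakly on $[0,\infty]$. The limit does not charge $\infty$, has finite moments of all non-negative orders, and its moment of order $\gamma$ is $\lim\Lambda M_{1+\gamma}\ge N$. Its restriction to $(0,\infty)$ is the required measure $xQ$.
\end{proof}

We fix such a $Q$ and define $\varrho_c:=M_1(Q)$.

\begin{lemma}\label{Lem5}
The support of $Q$ is unbounded and $\bb_{1-\gamma}-1<\varrho_c<N-1$. Moreover, there are $\kappa>0$ and $C>0$ such that $R\,Q((R,\infty))\le CR^\kappa$ for all $R>0$.
\end{lemma}

\begin{proof}
If the support had a maximum $R$, we would have $\sF_Q(R)=0<\sC_Q(R)$. Next, $\sC_Q\le\varrho_cG_Q$ by \eqref{b4}, with strict inequality for large $R$. Integrating $\sF_Q=\sC_Q$ against $R^{-1-\gamma}$ gives $\bb_{1-\gamma}-1<\varrho_c$, since $\int G_QR^{-1-\gamma}\dd R$ is positive and finite by \eqref{b2}.

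We may thus choose $k=\gamma+\kappa\in(\gamma,1)$ and $R_0>0$ such that $\varrho':=I_Q(R_0)\ge\bb_{1-k}-1>0$. As $G_Q$ is bounded, $Y(R):=G_Q(R)-CR^k$ is bounded from above, and it is non-positive on $[R_0,\infty)$ for $C$ large. For $R\le R_0$, \eqref{c0} and $\sC_Q=\sF_Q$ give
\begin{equation*}
(1+\varrho')Y(R)\le\int_0^1Y(R/z)\,zB(z)\,\dd z\le\sup Y\ .
\end{equation*}
Hence $Y\le0$. It follows that $R\,Q((R,\infty))\le R^{-\gamma}G_Q(R)\le CR^\kappa$ and $U_Q(R)\le CR^\kappa/\kappa$.

Assume for contradiction that $\varrho_c\ge N-1$ and put $u(R):=\int_{(0,R)}xQ(\dd x)$. The function $J_R(x):=(N-1)(x\wedge R)-R\Gamma(x/R)$ is continuous, non-negative, and equal to $(N-1)x$ for $x\le R$. By \eqref{c0},
\begin{equation*}
\int x^\gamma J_R(x)\,Q(\dd x)=(N-1)G_Q(R)-\sC_Q(R)\le u(R)G_Q(R)\le Cu(R)R^{\gamma+\kappa}\ .
\end{equation*}
If the infimum $R$ of the support of $Q$ were positive, the left-hand side would be positive while $u(R)=0$. So $u>0$ on $(0,\infty)$, and $(N-1)(R/2)^\gamma[u(R)-u(R/2)]\le Cu(R)R^{\gamma+\kappa}$. Thus $u(R/2)/u(R)\to1$ as $R\to0$, which is incompatible with $0<u(R)\le U_Q(R)\le CR^\kappa/\kappa$.
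\end{proof}

\section{Weak Solutions: Existence and Gelation}\label{sec4}

\subsection{Barriers}

Fix $\ell_0\ge1$ with $V_Q(\ell_0)\le V_Q(1)/2$. For $\ell\in[\ell_0,\infty]$, let $Q_\ell$ be the image of $Q$ under $x\mapsto x\wedge\ell$, so that $V_\ell:=V_{Q_\ell}=(V_Q-V_Q(\ell))_+$. There is $C_1>0$ such that
\begin{equation}\label{d1}
-rV_\ell'(r)\le C_1\big[\eta^{-1}\sC_Q(r)+\eta^\kappa V_\ell(r)\big]\ ,\qquad\eta\in(0,1]\ ,\quad\text{a.e. } r\in(0,\ell)\ .
\end{equation}
Indeed, the left-hand side equals $rQ((r,\infty))$. For $r\ge\eta$ we use \eqref{c0} and $G_Q(r)\ge\eta G_Q(1)$. For $r<\eta$ we use Lemma~\ref{Lem5} and $V_\ell(r)\ge V_Q(1)/2$.

Given $\sigma_\infty>0$, we define, for $L\ge1$,
\begin{equation*}
h_L:=\sigma(L)D_LQ_\ell\ ,\qquad\sigma(L):=\sigma_\infty\exp\Big(\frac{4C_1}{\kappa\gamma}L^{-\kappa\gamma/4}\Big)\ .
\end{equation*}
The factor $\sigma$ decreases to $\sigma_\infty$ and is designed to absorb the last term in \eqref{d1} with $\eta=L^{-\gamma/4}$. Writing $r=R/L$, we obtain
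\begin{equation}\label{d2}
L\partial_LV_{h_L}(R)\le\sigma C_1L^{\gamma/4}\sC_Q(r)\one_{\{r<\ell\}}\ ,\qquad\sA_{h_L}(R)=\sigma L^\gamma\big(\sigma\sC_{Q_\ell}-\sF_{Q_\ell}\big)(r)\ .
\end{equation}

We first show that a subcritical amount of mass cannot remain at very large sizes, whatever the total mass. Let $\varepsilon_2:=\min\{\varepsilon_1,\theta_p/(4c_p),\varrho_c/2\}$.

\begin{lemma}\label{Lem6}
Let $\varrho>0$, $m\in(0,\varrho_c)$, and $R_0>0$. There is $L_0\ge1$, depending only on these numbers and the coefficients, with the following property. Let $g$ be a subsolution on $[0,T]$ with $M_1(g(t))\le\varrho$ and $I_{g(t)}(R_0)\le m$ for all $t$. If $g$ is supported in a fixed bounded set, or if $m\le\varepsilon_2$, then
\begin{equation}\label{d3}
V_{g(t)}(R)\le V_Q\big(R/\bar L(t)\big)\ ,\qquad\bar L(t):=\max\big\{L_0,(2/(\gamma t))^{2/\gamma}\big\}\ ,\qquad R\ge R_0\ ,\quad t\in(0,T]\ .
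\end{equation}
\end{lemma}

\begin{proof}
We take $\ell=\infty$ and choose $\sigma_\infty<\sigma_1<1$ and $r_0>0$ such that $m\le\sigma_\infty V_Q(r_0)$ and $\sigma_1\varrho_c\le2m$. If $r\ge r_0$, $x>r_0$, and $y>r-r_0/2$, then $\Delta_r(x,y)\ge r_0/2$. Hence there is $c_0>0$ such that
\begin{equation}\label{d4}
\sC_Q(r)\ge c_0I_Q(r-r_0/2)\ ,\qquad r\ge r_0\ .
\end{equation}
Since $\varrho_c<N-1$, we can fix $L_0$ so large that, for all $L\ge L_0$,
\begin{equation}\label{d5}
\sigma(L)\le\sigma_1\ ,\quad r_0L\ge2R_0\ ,\quad\varrho_c+\frac{\varrho R_0}{r_0L}\le N-1\ ,\quad(1-\sigma_1)L^\gamma\ge C_1L^{3\gamma/4}+\frac{2\varrho R_0^\gamma}{c_0}\ .
\end{equation}
For $L_1>L_0$, let $L(t):=\max\{L_0,(L_1^{-\gamma/2}+\gamma t/2)^{-2/\gamma}\}\le\bar L(t)$ and $h(t):=h_{L(t)}$. As $L'/L\in\{-L^{\gamma/2},0\}$, \eqref{d2} gives
\begin{equation}\label{d6}
\partial_tV_h(R)\ge-\sigma C_1L^{3\gamma/4}\sC_Q(r)\ .
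\end{equation}

We compare $f_1:=g$ with $f_2:=h+g^\flat$, where $g^\flat:=g\one_{(0,R_0]}$. Then $W=V_{g-g^\flat}-V_h$ coincides with $V_g-V_h$ for $R\ge R_0$. For $R\le r_0L(t)$ it is non-positive, since $V_{g-g^\flat}\le m\le V_h$ there. Consider a point where $W>0$, so that $R>r_0L\ge2R_0$. At this point \eqref{b6} holds with $i=2$ by \eqref{d5}. Moreover, $g^\flat$ contributes to $\sA_{f_2}(R)$ only through its coagulation with particles of $h$ larger than $R-R_0$. By \eqref{b0}, \eqref{d2}, and \eqref{d4}--\eqref{d6},
\begin{equation*}
\sA_{f_2}(R)\le\sA_h(R)+2\varrho R_0^\gamma I_h(R-R_0)\le\sigma\Big[-(1-\sigma_1)L^\gamma+\frac{2\varrho R_0^\gamma}{c_0}\Big]\sC_Q(r)\le\partial_tV_h(R)\ .
\end{equation*}
Since $g$ is a subsolution, \eqref{b9} follows.

If $g$ has bounded support, then $W(0)\le0$ for large $L_1$, and Proposition~\ref{Prop1}~(b) gives $W\le0$, hence \eqref{d3}. If $m\le\varepsilon_2$, then Lemma~\ref{Lem2} applies to $g$, and $(E_{f_1}+E_{f_2})(R)\le3m+2\varrho(R_0/R)^\delta$. We can thus use Proposition~\ref{Prop1}~(b) with a constant $R_1$ which does not depend on $L_1$. As $W_+(0)\le\varrho\one_{\{R>r_0L_1\}}$, we get
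\begin{equation*}
\int_{R_0}^\infty\big(V_{g(t)}(R)-V_Q(R/\bar L(t))\big)_+\omega(R)\,\dd R\le Ce^{Ct}L_1^{p-1}\ ,
\end{equation*}
and \eqref{d3} is obtained by letting $L_1\to\infty$.
\end{proof}

Conversely, a supercritical amount of mass at sizes above $R$ produces gelation within a time of order $R^{-\gamma}$.

\begin{lemma}\label{Lem7}
For $m>\varrho_c$ there is $\tau^\sharp(m)>0$ such that, if $f$ is a mass-conserving weak solution on $[0,T)$ and $V_{f(0)}(R)\ge m$ for some $R>0$, then $T\le\tau^\sharp(m)R^{-\gamma}$.
\end{lemma}

\begin{proof}
Choose $1<\sigma_\infty<\sigma_1$ with $\sigma_1\varrho_c\le\min\{m,N-1\}$, and $\varepsilon>0$ with $c:=\sigma_\infty(1-\varepsilon)-1>0$. There is a finite $\ell\ge\ell_0$ such that $2V_Q(\ell)\le\varepsilon I_Q(\ell)$. Otherwise $-\ell V_Q'(\ell)\le2V_Q(\ell)/\varepsilon$ for large $\ell$, and $V_Q$ would not decay faster than every power.

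Let $r<\ell$. Then $\Delta_r(x\wedge\ell,y\wedge\ell)=\Delta_r(x,y)$ and
\begin{equation*}
x^\gamma y-(x\wedge\ell)^\gamma(y\wedge\ell)\le x^\gamma(y-\ell)_++(x-\ell)_+y^\gamma\ .
\end{equation*}
With \eqref{c0}, this gives $\sC_{Q_\ell}(r)\ge\sC_Q(r)-2V_Q(\ell)G_Q(r)\ge(1-\varepsilon)\sC_Q(r)$. In addition, $\sF_{Q_\ell}\le\sF_Q=\sC_Q$, and $\sF_{Q_\ell}$ vanishes on $[\ell,\infty)$. Therefore $\sA_{h_L}(R)\ge c\,\sigma L^\gamma\sC_Q(r)\one_{\{r<\ell\}}$.

Take $L_0\ge1$ with $\sigma(L_0)\le\sigma_1$ and $cL_0^{\gamma/4}\ge C_1$. The solution to $L'=L^{1+\gamma/2}$, $L(0)=L_0$, blows up at a finite time $t_1$. By \eqref{d2}, $h(t):=h_{L(t)}$ is a subsolution on $[0,t_1)$. Its mass is at most $N-1$, and $V_{h(0)}\le m\one_{(0,\ell L_0)}$.

By scaling, it suffices to consider $R=\ell L_0$ and to show that $T\le t_1$. Corollary~\ref{Cor1} gives $V_{f(t)}\ge V_{h(t)}$ for $t<\min\{T,t_1\}$. If $T>t_1$, we infer that $V_{f(t_1)}\ge\sigma_\infty M_1(Q_\ell)>0$ on $(0,\infty)$, which is impossible for $f(t_1)\in\MM$.
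\end{proof}

\subsection{Approximation and Uniqueness}

\begin{proposition}\label{Prop3}
Let $\varrho>0$ and $m\in(0,\varrho_c)$. There are $\tau$, $R_0$, and $L_0$, all positive, such that any $f^{in}\in\MM$ with $M_1(f^{in})\le\varrho$ and $V_{f^{in}}(1)\le m$ generates a mass-conserving weak solution on $[0,\tau]$ satisfying \eqref{d3}. If instead $V_{f^{in}}(R)\le m$ for some $R>0$, then there is a mass-conserving weak solution on $[0,\tau R^{-\gamma}]$.
\end{proposition}

\begin{proof}
We replace $K$ by $K(x,y)\zeta_j(x+y)$ and $f^{in}$ by $f^{in}\one_{(1/j,j)}$. The rates are then bounded on $(0,j]$ and $N$ is finite. Banach's fixed point theorem in the space of finite measures on $(0,j]$ provides a non-negative solution $f_j$, which is global since $M_0(f_j)$ grows at most exponentially. It conserves mass and satisfies
\begin{equation}\label{d7}
0\le\sA_{f_j}(R)-\partial_tV_{f_j}(R)\le2\varrho R^\gamma I_{f_j}((j-1)/2)\ .
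\end{equation}
In particular, $f_j$ is a subsolution and $V_{f_j(t)}(1)\le m+\varrho^2t$ by \eqref{b4}. Hence there are $\tau>0$ and $R_0>1$, depending only on $\varrho$ and $m$, such that $I_{f_j(t)}(R_0)\le(m+\varrho_c)/2$ on $[0,\tau]$. By Lemma~\ref{Lem6}, $f_j$ satisfies \eqref{d3}, so that the right-hand side of \eqref{d7} tends to zero for each $t\in(0,\tau]$. Lemma~\ref{Lem4} provides an extended solution starting from $f^{in}$. It still satisfies \eqref{d3} and thus does not charge $\infty$. The last statement follows by scaling.
\end{proof}

\begin{proposition}\label{Prop4}
Two weak solutions with the same initial condition coincide.
\end{proposition}

\begin{proof}
Let $g$ be a weak solution with initial mass $\varrho$. Since $V_{g(t)}(R)\le V_{g(0)}(R)+\varrho^2R^\gamma t$, there are $R_0$ and $t_1>0$ such that $I_{g(t)}(R_0)\le\varepsilon_2$ on $[0,t_1]$. Then \eqref{d3} holds by Lemma~\ref{Lem6}. Owing to \eqref{b4} and the decay of $V_Q$, we deduce that $\sC_{g(t)}(R)\to0$ as $R\to\infty$, uniformly for $t\in[s,t_1]$, $s>0$. Therefore
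\begin{equation*}
M_1(g(s))-M_1(g(t_1))=\lim_{R\to\infty}\int_s^{t_1}\sA_{g(t)}(R)\,\dd t\le0\ ,
\end{equation*}
and the mass is constant on $(0,t_1]$. This constant is at least $U_{g(0)}(R)$ for every $R$, by the continuity of $U_g$ in time, and so it equals $\varrho$.

Thus every weak solution conserves mass on a right neighbourhood of each time. By Corollary~\ref{Cor1}, two weak solutions which agree at $t_0$ agree shortly after $t_0$. If they agree on $[0,t_0)$, they agree at $t_0$, again by the continuity of $U_g$.
\end{proof}

\subsection{Loss of Mass}

The particles of finite size cannot all disappear in finite time.

\begin{lemma}\label{Lem8}
If $\mu$ is an extended solution on $[0,T]$ and $\mu(T)$ is concentrated at $\infty$, then so is $\mu(0)$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the total mass and $P(t,\xi):=\int_{(0,\infty)}e^{-\xi x}\mu(t,\dd x)$, $\xi>0$. With $\varphi(x):=x(1-e^{-\xi x})$, we have $\varrho-P=\int_0^\infty\varphi''V_\mu\,\dd R$. We integrate $\partial_tV_\mu=\sA_\mu$ against $\varphi''$. Since $N_\varphi\ge0$ and $\chi_\varphi(x,y)=xe^{-\xi x}(1-e^{-\xi y})+ye^{-\xi y}(1-e^{-\xi x})$, we find
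\begin{align*}
-\partial_tP&\le\iint x^{\gamma-1}\chi_\varphi(x,y)\,\mu(\dd x)\mu(\dd y)\le\varrho\int_{(0,\infty)}\big(x^\gamma+\xi^{1-\gamma}x\big)e^{-\xi x}\mu(\dd x)\\
&\le\varrho P-\varrho(2+\xi)\partial_\xi P\ .
\end{align*}
If $\xi'=-\varrho(2+\xi)$ and $\xi(T)=1$, then $e^{\varrho t}P(t,\xi(t))$ is non-decreasing on $[0,T]$. It vanishes at $t=T$, hence at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}~(b)]
Uniqueness is Proposition~\ref{Prop4}. By Proposition~\ref{Prop3}, there is a mass-conserving weak solution $f$ on a maximal interval $[0,T)$. If $\varrho>\varrho_c$, then $V_{f^{in}}(R)>\varrho_c$ for small $R$, and $T<\infty$ by Lemma~\ref{Lem7}.

Assume that $T<\infty$. As $|\partial_tV_f|\le CR^\gamma$, $f$ extends to an extended solution $\mu$ on $[0,T]$, and we write $\mu(T)=xf(T)+\mathfrak g\delta_\infty$ with $f(T)\in\MM$. Lemma~\ref{Lem8} gives $\mathfrak g<\varrho$. We claim that $\mathfrak g=\varrho_c$.

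If $\mathfrak g<m<\varrho_c$, then there is $R$ such that $V_{f(t)}(R)\le m$ for all $t$ close to $T$. Proposition~\ref{Prop3} then continues $f$ beyond $T$ as a mass-conserving solution, a contradiction.

Assume next that $\mathfrak g>m>\varrho_c$. For large $j$, the functions $(s,R)\mapsto V_{\mu(T+sj^{-\gamma})}(jR)$ define extended solutions on $[-1,0]$. By Lemma~\ref{Lem4}, a subsequence converges to an extended solution, which equals $\mathfrak g\delta_\infty$ at $s=0$. By Lemma~\ref{Lem8} and the conservation of the total mass, it also equals $\mathfrak g\delta_\infty$ at $s=-1$. Thus, for any $R>0$, we have $V_{f(T-j^{-\gamma})}(jR)\ge m$ for some large $j$. Lemma~\ref{Lem7} now gives $j^{-\gamma}\le\tau^\sharp(m)(jR)^{-\gamma}$, which is absurd for large $R$. The claim is proved.

Consequently, $T=\infty$ if $\varrho\le\varrho_c$. Otherwise $T_1:=T$ is finite, $M_1(f(T_1))=\varrho-\varrho_c$, and $U_{f(t)}\to U_{f(T_1)}$ as $t\uparrow T_1$. Restarting from $f(T_1)$ therefore yields a weak solution, and the procedure stops after $n$ steps.
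\end{proof}

\section{Self-Similar Solutions: Uniqueness and Convergence}\label{sec5}

The first lemma is valid for all kernels in \eqref{a2}.

\begin{lemma}\label{Lem9}
Every profile $\Phi$ has a density and satisfies $M_0(\Phi)<\infty$.
\end{lemma}

\begin{proof}
The equation for \eqref{a3} reads $RU_\Phi'(R)=-\gamma\sA_\Phi(R)$, where $U_\Phi'(R)=\Phi((R,\infty))$. As functions of $R\in(0,R_0)$, both $\Delta_R(x,y)$ and $R\Gamma(x/R)$ are Lipschitz continuous, with total variation at most $2(x\wedge y\wedge R_0)$ and $(N+1)(x\wedge R_0)$, respectively. By Fubini's theorem $\sA_\Phi$ is absolutely continuous, so that $\Phi$ has a density. Next, \eqref{b4} gives $U_\Phi\le CR^\gamma$. Since $(N-1)x^\gamma\le1/2+Cx$, it also gives $RU_\Phi'\le\gamma U_\Phi/2+CR$. Integrating this inequality from $0$, we obtain $U_\Phi\le CR$, that is, $M_0(\Phi)\le C$.
\end{proof}

\subsection{The Case $\alpha=\gamma$}

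For $M_1(g)\le\varrho_c$, let $S_tg$ be the value at time $t$ of the solution starting from $g$. By uniqueness, $S_tD_L=D_LS_{L^\gamma t}$. Since $\varrho_c<N-1$, Corollary~\ref{Cor1} shows that $V_{g_1}\le V_{g_2}$ implies $V_{S_tg_1}\le V_{S_tg_2}$.

\begin{proof}[Proof of Theorem~\ref{Thm1}~(a), (c), and~(d)]
In Steps~1 to~4 we assume that $\varrho\le\varrho_c$.

\smallskip\noindent\textbf{Step 1: Monotonicity.}
With $L=t^{1/\gamma}$, we have $D_Lf(t)=S_1D_Lf^{in}$. As $V_{D_Lf^{in}}$ is non-decreasing in $L$, so is $V_{D_Lf(t)}$, and it has a pointwise limit $v\le\varrho$ as $t\to\infty$. We claim that
\begin{equation}\label{e1}
v(R)=\sup\{V_{S_1g}(R)\ :\ g\in\MM\ ,\ M_1(g)=\varrho\}\ .
\end{equation}
Only the inequality $\ge$ needs a proof. Given $g$, put $g_j:=(1-1/j)g\one_{(0,j)}$. Then $V_{g_j}\le(1-1/j)\varrho\one_{(0,j)}\le V_{D_Lf^{in}}$ for $L$ large, so that $V_{S_1g_j}\le v$. By Lemma~\ref{Lem4}, a subsequence of $(S_tg_j)$ converges to an extended solution starting from $g$. This limit does not charge $\infty$, because $V_{S_tg_j}\le V_{S_tg}$. It is thus $S_tg$, and \eqref{e1} follows. In particular, $v$ depends only on $\varrho$, and $v(0+)=\varrho$.

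\smallskip\noindent\textbf{Step 2: Critical mass.}
If $\varrho=\varrho_c$, we take $g=D_LQ$ in \eqref{e1} and let $L\to\infty$. This gives $v\equiv\varrho_c$, which implies the conclusion of~(d).

\smallskip\noindent\textbf{Step 3: Subcritical mass.}
Let $\varrho<\varrho_c$. Proposition~\ref{Prop3} applies with $m=\varrho$ to every $g$ with mass $\varrho$. By \eqref{d3} and scaling, there is $L_*=L_*(\varrho)$ such that
\begin{equation}\label{e2}
V_{S_1g}(R)\le V_Q(R/L_*)\ ,\qquad R\ge L_*\ .
\end{equation}
So $v=V_\Phi$ for some $\Phi\in\MM$ with mass $\varrho$ and finite moments of all orders $m\ge1$. The convergence of $V_{D_Lf(t)}$ to $V_\Phi$ and the equality of the masses give the narrow convergence in~(c). The convergence of the moments follows from \eqref{b2} and monotone convergence. Next, for $s\ge0$,
\begin{equation}\label{e3}
S_sD_{t^{1/\gamma}}f(t)=D_{t^{1/\gamma}}f((1+s)t)\longrightarrow D_{(1+s)^{-1/\gamma}}\Phi\qquad\text{as }\ t\to\infty\ .
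\end{equation}
By Lemma~\ref{Lem4}, the limit is a solution with respect to $s$. By scaling, \eqref{a3} is a solution for all $t>0$, and $\Phi$ is a profile.

\smallskip\noindent\textbf{Step 4: Rate of convergence.}
Let $\varrho<\varrho_c$ and $M_0(f^{in})<\infty$. For any weak solution, $\partial_tU_f\le(N-1)G_f\le(N-1)(U_f+\varrho R)$, so that $M_0(f(t))$ remains finite. We put $A_0:=M_0(f(1))$ and $c:=U_\Phi(1)$, and note that $U_\Phi(R)\ge c(R\wedge1)$ by concavity.

Let $g_\tau(t):=D_{(t+\tau)^{-1/\gamma}}\Phi$ and $W:=V_{g_\tau}-V_f=U_f-U_{g_\tau}$. If $\tau^{1/\gamma}\ge A_0/c$, then $W(1,R)\le0$ for $R\le c/A_0$, while $W(1,R)\le V_\Phi(\tau^{1/\gamma}c/A_0)$ for larger $R$. Hence $\int W_+(1)\omega\,\dd R\le C(k)\tau^{-k}$ for every $k>0$. By Step~1, both $V_{f(t)}$ and $V_{g_\tau(t)}$ are bounded by $V_{g_0(t)}=V_\Phi(t^{1/\gamma}\cdot)$. Proposition~\ref{Prop1}~(b) thus applies on $[1,t]$ with $R_1(s)=As^{-1/\gamma}$, where $A$ does not depend on $\tau$. It yields
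\begin{equation*}
\int_0^\infty W_+(t)\,\omega\,\dd R\le C(k)\,\tau^{-k}\,t^{C_2}\ ,\qquad t\ge1\ ,
\end{equation*}
with $C_2$ independent of $k$ and $\tau$. Now $0\le V_{g_0}-V_f\le(V_{g_0}-V_{g_\tau})+W_+$, and both $\mathsf d_p$ and $M_p$ are multiplied by $L^{p-1}$ under $D_L$. Using \eqref{b2} and Lemma~\ref{Lem9}, we arrive at
\begin{equation*}
\mathsf d_p\big(D_{t^{1/\gamma}}f(t),\Phi\big)\le\frac{M_p(\Phi)}{p(1-p)}\Big[\Big(1+\frac\tau t\Big)^{(1-p)/\gamma}-1\Big]+C(k)\,\tau^{-k}\,t^{C_2}\ .
\end{equation*}
For $\varepsilon\in(0,1)$, the choice $\tau=t^\varepsilon$ and $k=(C_2+1)/\varepsilon$ gives \eqref{a4}.

\smallskip\noindent\textbf{Step 5: Conclusion.}
For arbitrary $\varrho$, we apply the previous steps to $f(T_n+\cdot)$. The time shift changes the dilation ratio by a factor $1+O(1/t)$, which affects neither the limits nor \eqref{a4}. This proves~(c) and~(d).

If $\Psi$ is a profile, the solution starting from $\Psi$ is $D_{(1+t)^{-1/\gamma}}\Psi$. It conserves mass and its limit in scaling variables is $\Psi$. So $M_1(\Psi)<\varrho_c$ by~(b) and~(d), and $\Psi=\Phi_{M_1(\Psi)}$ by~(c). Similarly, a non-zero stationary solution has mass at most $\varrho_c$ by~(b) and at least $\varrho_c$ by~(c). Together with Proposition~\ref{Prop2} and Lemmas~\ref{Lem5} and~\ref{Lem9}, this proves~(a).
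\end{proof}

\subsection{The General Case}\label{sec52}

\begin{proof}[Proof of Theorem~\ref{Thm2}]
Let $Q$ and $\varrho_c$ be associated with the kernel $x^\gamma y+xy^\gamma$ and set $\varrho_p:=\min\{\varrho_c/2,\theta_p/(2c_p)\}$. By \eqref{b0}, a subsolution for $K$ is a subsolution for $x^\gamma y+xy^\gamma$, so that Lemma~\ref{Lem6} applies to it. The other ingredients of Propositions~\ref{Prop3} and~\ref{Prop4} come from Section~\ref{sec2} and are valid for $K$. Both propositions therefore hold for $K$. For $\varrho\le\varrho_p$, the existence time in Proposition~\ref{Prop3} depends only on $\varrho$. The solution $S_tg$ is thus unique, global, and mass-conserving, and it satisfies \eqref{e2}.

Since $2\varrho c_p\le\theta_p$, we may take $R_1=0$ in Proposition~\ref{Prop1}~(a), so that $S_t$ does not increase $\mathsf d_p$. If $g_1$ and $g_2$ have mass $\varrho$ and finite moments of order $p$, we infer from \eqref{b2} that
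\begin{equation}\label{e4}
\mathsf d_p(S_1D_Lg_1,S_1D_{L'}g_2)\le\mathsf d_p(D_Lg_1,D_{L'}g_2)\le\frac{L^{p-1}M_p(g_1)+(L')^{p-1}M_p(g_2)}{p(1-p)}\ .
\end{equation}
Hence $V_{S_1D_Lg_1}$ converges as $L\to\infty$ to a convex non-increasing function $v$ which does not depend on $g_1$. We have $v(\infty)=0$ by \eqref{e2}. We also have $v(0+)=\varrho$, because $(v-V_{S_1g_1})\omega$ is integrable whereas $\omega$ is not integrable near zero. So $v=V_\Phi$ with $M_1(\Phi)=\varrho$, and $\Phi$ is a profile by the argument based on \eqref{e3}. Taking $g_1=f^{in}$, $L=t^{1/\gamma}$, and $L'\to\infty$ in \eqref{e4} gives the stated estimate, which is trivial if $M_p(f^{in})=\infty$. Any profile with mass $\varrho$ has a finite moment of order $p$ by Lemma~\ref{Lem9}. Applying the estimate to it shows that it equals $\Phi$.
\end{proof}

\end{document}
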